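\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[headings]{fullpage}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\hatU}{\widehat{U}}
\newcommand{\tilU}{\widetilde{U}}
\newcommand{\CG}{C^0_{\mathrm{Gal}}}
\newcommand{\Tnr}{T^{\mathrm{nr}}}
\newcommand{\dd}{\mathrm{d}}
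\renewcommand{\phi}{\varphi}

\title{The Katz map of a $p$-divisible group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Berger's study of the Katz map from formal groups of dimension one and height two over an unramified base to all $p$-divisible groups $G$ over the ring of integers of a $p$-adic field. The Katz map is injective if and only if the dual of $G$ has dimension at most one. Its evaluation at any point of the Tate module is surjective up to an explicit constant that depends only on the base field. We deduce when Katz's description of Galois measures holds.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper determines how far the theory of Galois measures announced by Katz in \cite{Kat77} extends. Katz's statements concern formal groups of dimension one and height two over an unramified base. Ardakov and Berger \cite{AB24} proved them for the Lubin--Tate groups of $\mathbf{Q}_{p^2}$, and Berger \cite{Ber25} proved them in general. The map on which they rest exists for every $p$-divisible group, and Graham, van Hoften and Howe raise the problem of its injectivity and surjectivity in Remark 7.2.4 of \cite{GHH25}.

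We remove the hypotheses on the height, the dimension and the ramification. The surjectivity in Berger's theorem turns out to be a general phenomenon, while the injectivity fails as soon as the dual group has dimension at least two.

\subsection*{$p$-divisible groups}
Let $K$ be a complete discretely valued field of characteristic $0$, with uniformizer $\pi$ and perfect residue field $k$ of characteristic $p$. Let $K_0=W(k)[1/p]$, and call $K$ unramified if $K=K_0$. Let $C$ be the completion of $\Kbar$, with valuation $v$ such that $v(p)=1$, and let $G_K$ be the absolute Galois group of $K$. Writing $\DD$ for the different, we put
\[ c_K = v(\DD_{K/K_0})+\frac{1}{p-1}. \]

Let $G$ be any $p$-divisible group of height $h$ over $\OO_K$. Let $H$ be its Cartier dual and let $d=\dim H=h-\dim G$. Let $T=T_pH$, let $T^\times=T\setminus pT$, and let $\Tnr\subset T$ be the submodule fixed by inertia. For $t=(t_n)_{n\geq0}\in T$, let $K_t$ be the completion of $\bigcup_n K(t_n)$.

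\subsection*{The Katz map}
We write $A(\cdot)$ for coordinate rings, and set
\[ U_n=\Hom_{\OO_K}(A(G[p^n]),\OO_K)=A(H[p^n]),\qquad U=\textstyle\bigcup_n U_n. \]
Let $\hatU$ be the $p$-adic completion of $U$. In the setting of \cite{Ber25}, this is the completed covariant bialgebra $\hatU(G)$, by \S4 of ibid. Let $\CG(X,\cdot)$ denote the continuous $G_K$-equivariant functions on a $G_K$-space $X$. Evaluating $u\in U_n$ at $t_n$ gives the Katz map and its value at $t$:
\[ \calK:\hatU\to\CG(T,\OO_C),\qquad \calK_t:\hatU\to\OO_{K_t}. \]

\subsection*{Galois measures}
Let $S$ be a flat $\OO_K$-algebra that is $p$-adically separated and complete. A Galois measure is an $\OO_K$-linear map $\CG(T,\OO_C)\to S$. The transpose $\calK^*$ of $\calK$ sends Galois measures to
\[ \Hom_{\OO_K}(\hatU,S)=\varprojlim_n S\otimes A(G[p^n]), \]
which is a power series ring over $S$ when $G$ is connected. The operator $\psi$ is defined, after inverting $p$, by $(\psi f)\circ[p]=p^{-h}\sum_{\omega\in G[p]}f(\,\cdot\oplus\omega)$. We call $f$ $\psi$-integral if $\psi^nf$ has coefficients in $S$ for all $n\geq0$.

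\subsection*{Main results}

\begin{thmA}
The map $\calK^*$ is injective, its image consists of $\psi$-integral elements, and a Galois measure $\mu$ is supported on $T^\times$ exactly when $\psi(\calK^*\mu)=0$. Suppose that $H$ is not \'etale.
\begin{enumerate}
\item If $H$ is connected, then the image of $\calK^*$ is the set of all $\psi$-integral elements, for every $S$, if and only if $d=1$ and $K$ is unramified.
\item There is a $c$ such that the image contains $p^cf$, for every $S$ and every $\psi$-integral $f$, if and only if $d=1$ and $\Tnr=0$.
\item If $\Tnr=0$ and $d$ is arbitrary, there is a $c$ such that the image contains $p^cf$ for every $\psi$-integral $f$ that vanishes on $\ker\calK$.
\end{enumerate}
\end{thmA}

The substance of the paper is the following theorem.

\begin{thmB}
Let $G$ be a $p$-divisible group over $\OO_K$, and let $t\in T$.
\begin{enumerate}
\item The map $\calK$ is injective if and only if $d\leq1$.
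\item The image of $\calK_t$ contains every $x\in K_t$ with $v(x)>c_K$. In particular, the map $\hatU[1/p]\to K_t$ is surjective.
\item Suppose that $K$ is unramified. If $p\neq2$, the image of $\calK_t$ contains $\MM_{K_t}$. If $H$ is connected, the image is $\OO_K+\MM_{K_t}$, for every $p$.
\end{enumerate}
\end{thmB}

In \cite{Ber25}, $H$ is connected of dimension one and $K_t/K$ is totally ramified, so we recover Theorems A and B of that paper. The constant $c_K$ is optimal when $p$ is odd and $K$ is a finite extension of $\Qp(\mu_p)$, and also when $K=\mathbf{Q}_2$ (Remark \ref{sharp}). Corollary \ref{bigfield} settles injectivity after base change to any completed algebraic extension of $K$. We do not determine the best constant for every $K$, nor the groups for which $\calK$ itself is onto after inverting $p$.

For example, let $G$ be a Lubin--Tate group of a finite extension $K\neq\Qp$ of $\Qp$. Then $H$ is connected and $d=[K:\Qp]-1$. Let $\sum a_n(t)Z^n$ be the character of $G$ attached to $t$. If $[K:\Qp]\geq3$, there is a nonzero sequence $\lambda_n\to0$ in $\OO_K$ with $\sum\lambda_na_n(t)=0$ for all $t$. On the other hand, every element of $K_t$ is a sum $\sum\lambda_na_n(t)$ with $\lambda_n\to0$ in $K$. If $K$ is unramified, the $\lambda_n$ can be taken integral for elements of $\OO_K+\MM_{K_t}$. In \S1.6 of \cite{AB24}, the lack of such expansions is singled out as an obstacle beyond $\mathbf{Q}_{p^2}$. The question on the character variety that motivated \cite{AB24} has recently been answered by other methods \cite{BSS26,Colo26}.

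Our starting point is Berger's observation that $\hatU$ resembles a perfectoid ring. His proof uses that $t_n$ is a uniformizer, which is false in general. Instead, we use Fontaine's integral \cite{Fon82} to show that, near a ramified $t$ and after a finite cover, $\hatU[1/p]$ is a quotient of a perfectoid ring. A theorem of Bhatt and Scholze \cite{BS22} then gives surjectivity. The model for this is the theorem of Fresnel and de Mathan \cite{FdM78}, that the Katz map of $H=\mu_{p^\infty}$ over $\mathbf{C}_p$ is surjective and not injective. Its relation with \cite{BS22} is noted in \cite{GHH25}, and \cite{Ber25b} gives Lubin--Tate variants. The arguments of \S\ref{measures} adapt those of \S3 of \cite{AB24}.

\section{Preliminaries}

Let $\Omega$ be the module of differentials of $\OO_{\Kbar}$ over $\OO_K$, and let $\ell(\eta)$ be the valuation of the annihilator of $\eta\in\Omega$. We use the following facts from \cite{Fon82}. The module $\Omega$ is isomorphic to $\Kbar/\OO_{\Kbar}$, so that $T_p\Omega$ is free of rank one over $\OO_C$ and carries a $G_K$-invariant valuation $v$. The element $(\dd\zeta_{p^n}/\zeta_{p^n})_n$ has valuation $c_K$. If $L/K$ is finite, then $v(\DD_{L/K})=\max_{x\in\OO_L}\ell(\dd x)$. We write $D_n(t)=v(\DD_{K(t_n)/K})$.

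Let $\omega_H\simeq\OO_K^d$ be the module of invariant differentials of $H$, so that $\Omega_{U_n/\OO_K}=U_n\otimes\omega_H/p^n$. Fontaine's integral $\int_t\omega=(t_n^*\omega)_n\in T_p\Omega$ is $\Zp$-linear and $G_K$-equivariant in $t$. Put $\delta(t)=\min_{\omega\in\omega_H}v(\int_t\omega)\in[0,\infty]$. This is a continuous function of $t$, and
\begin{equation}\label{length}
D_n(t)\geq\max_{u\in U_n}\ell(\dd u(t))=\max(0,n-\delta(t)).
\end{equation}

\begin{lemm}[Fontaine]\label{legendre}
If $H$ is not \'etale, there is a $t\in T$ with $\delta(t)\leq c_K$.
\end{lemm}

\begin{proof}
Pull back $\dd Z/Z$ by the bimultiplicative pairings $H[p^n]\times G[p^n]\to\mu_{p^n}$. For $t\in T$ and $s\in T_pG$, this gives
\[ \textstyle\int_{\langle t,s\rangle}\dd Z/Z=\int_t\alpha(s)+\int_s\alpha'(t), \]
where $\alpha:T_pG\to\omega_H\otimes\OO_C$ and $\alpha':T\to\omega_G\otimes\OO_C$ are the Hodge--Tate maps. Suppose that $\delta>c_K$ on $T$, and divide by $(\dd\zeta_{p^n}/\zeta_{p^n})_n$. The matrix of the perfect pairing $\langle\cdot,\cdot\rangle$ is then congruent modulo $\MM_C$ to a matrix of rank at most $h-d$. Hence $d=0$.
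\end{proof}

\begin{lemm}\label{reduce}
Let $t\in T$. There is a morphism of $p$-divisible groups $H'\to H$ that identifies $T_pH'$ with $\Zp[G_K]\cdot t$ and has the following properties, where primes refer to $H'$.
\begin{enumerate}
\item The map $\hatU\to\hatU'$ is surjective, and $H'$ is connected if $H$ is.
\item If $t\in\Tnr$, then $H'$ is \'etale. Otherwise, $\delta'(t)\leq c_K$ and $\delta(t)<\infty$.
\end{enumerate}
\end{lemm}

\begin{proof}
Apply Proposition 12 of \cite{Tat67} to the saturation of $\Zp[G_K]\cdot t$, and compose with an isogeny. By Tate's construction, the kernel of $H'\to H$ is killed by some $p^a$. The morphism $\varprojlim H'_k[p^n]\to\varprojlim H_k[p^n]$ of affine $k$-group schemes therefore has trivial kernel, and so is a closed immersion. Thus $\hatU\to\hatU'$ is surjective modulo $\pi$, hence surjective. If $H$ is connected, the \'etale direct factor of $H'_k$ lies in the kernel, and is therefore trivial.

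By Tate's full faithfulness theorem, $H'$ is \'etale if and only if $t\in\Tnr$. As $t$ generates $T_pH'$, the minimum of $\delta'$ is attained at $t$, and Lemma \ref{legendre} applies. Finally, $p^a$ kills the cokernel of $\omega_H\to\omega_{H'}$, so that $\delta(t)\leq\delta'(t)+a$.
\end{proof}

\begin{rema}
For abelian varieties, the fact that the kernel of Fontaine's integral is $\Tnr$ is in \cite{IMZ22}, where it is due to Lam and Petrov.
\end{rema}

\begin{coro}\label{perfd}
If $t\notin\Tnr$, then $K_t$ is perfectoid.
\end{coro}

\begin{proof}
By \eqref{length}, the $\dd u(t)$ with $u\in U$ generate $\Omega$. So $\bigcup K(t_n)$ is deeply ramified, and we apply Proposition 6.6.6 of \cite{GR03}.
\end{proof}

The algebra $U_n[1/p]$ is the product of the fields $K(t_n)$, over the $G_K$-orbits in $T/p^nT$. We view each factor as an ideal of $U_n[1/p]$.

\begin{lemm}\label{conductor}
If $x\in K(t_n)$, then $x\OO_{K(t_n)}\subset U_n$ if and only if $v(x)\geq nd-D_n(t)$.
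\end{lemm}

\begin{proof}
The ring $U_n$ is a local complete intersection, and the Fitting ideal of $\Omega_{U_n/\OO_K}$ is $(p^{nd})$. The dual of $U_n$ for the trace form is therefore $p^{-nd}U_n$ (see the appendix to \cite{MR70}, and compare with Proposition 2 of \cite{Tat67}). Hence the $U_n$-module $x\OO_{K(t_n)}$ lies in $U_n$ if and only if $\Tr(x\OO_{K(t_n)})\subset p^{nd}\OO_K$.
\end{proof}

\section{The Katz map}

We identify $U[1/p]$ with the ring of locally constant functions in $\CG(T,C)$, and let $\tilU$ be the subring of those with values in $\OO_C$. If $m\geq n$, then $U_m$ is free of rank $p^{(m-n)h}$ over $U_n$. In particular, $\hatU\cap U_n[1/p]=U_n$. A subset of a $G_K$-space is called \emph{admissible} if it is open, closed and $G_K$-stable. We write $1_X$ for the characteristic function of $X$.

Let $(\phi u)(t)=u(pt)$. We have $\phi(U_{n+1})=U_n$, so $\phi$ is surjective on $U$ and on $\hatU$. Since multiplication by $p$ on $H_k$ factors through Frobenius, $U/\pi$ is semiperfect: its Frobenius is surjective.

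For a perfect $k$-algebra $R$, let $\bfA(R)=\OO_K\otimes_{W(k)}W(R)$. Its elements are uniquely written $\sum[a_i]\pi^i$, and we call the $a_i$ the coefficients. If $B$ is a $\pi$-adically complete $\OO_K$-algebra, we have the tilt $B^\flat=\varprojlim B/\pi=\varprojlim_{x\mapsto x^p}B$ and the map $\theta:\bfA(B^\flat)\to B$ with $\theta([a])=a^\sharp$. It is surjective if $B/\pi$ is semiperfect. We write $|a|=|a^\sharp|$ on $C^\flat$. The kernel of $\theta$ on $\bfA(\OO_C^\flat)$ is generated by $\xi=\pi-[\pi^\flat]$.

Let $E=\hatU^\flat$ and let $J$ be the kernel of $\theta:\bfA(E)\to\hatU$. Each $t\in T$ gives maps $E\to\OO_C^\flat$ and $\bfA(E)\to\bfA(\OO_C^\flat)$, written $y\mapsto y(t)$. Let $E_t$ be the image of $E$ and let $F_t$ be its fraction field. We have
\begin{equation}\label{image}
\calK_t(\hatU)=\theta(\bfA(E_t)).
\end{equation}

\begin{lemm}\label{simple}
If $t\notin\Tnr$, there is a $y\in J$ such that $y(t)=\xi z$ with $v(\theta(z))\leq\delta(t)$.
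\end{lemm}

\begin{proof}
Let $A_2=\bfA(\OO_C^\flat)/\xi^2$ and let $A_2'=A_2+\xi C\subset A_2[1/p]$. The ring $A_2'$ contains $\OO_{\Kbar}$, and the derivation $\OO_{\Kbar}\to A_2'/A_2=\xi C/\xi\OO_C$ identifies $\Omega$ with $\xi C/\xi\OO_C$ (\S1.4 of \cite{Fon94} and Colmez's appendix to ibid).

Let $I\subset\xi\OO_C$ be the ideal of $A_2$ generated by the $y(t)$ with $y\in J$. There are two $\OO_K$-algebra maps $U_n\to A_2'/I$ lifting $u\mapsto u(t)$, one through $\OO_{\Kbar}$ and one through $\bfA(E)/J$. Their difference is a derivation $U_n\to\xi C/I$ that lifts $u\mapsto\dd u(t)$. It is killed by $p^n$. If $n>\delta(t)$, then by \eqref{length} it takes a value $\xi b$ with $v(b)=\delta(t)-n$. Hence $I$ contains $\xi p^nb$, and $v(p^nb)=\delta(t)$.
\end{proof}

We shall need some finite covers of $T$. Let $Q\in E[Z]$ be monic of degree $m\geq0$. Let $E^\dagger=E[Z_1^{1/p^\infty},\dots,Z_m^{1/p^\infty}]$, and let $E_Q$ be the largest reduced quotient of $E^\dagger$ over which $Q=\prod(Z-Z_i)$. Let $\calB_Q$ be the Banach algebra obtained by dividing $\bfA(E_Q)[1/p]$ by the closed ideal generated by $J$. For $Q=1$, this is $\hatU[1/p]$.

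Let $Y_Q$ be the space of pairs $\tau=(t,\beta)$, where $t\in T$ and $\beta$ is an ordering of the roots in $\OO_C^\flat$ of the specialization $Q_t$ of $Q$. By continuity of roots, $Y_Q$ is profinite, and $T$ is its quotient by the symmetric group $\Sigma_m$. Each $\tau$ gives a map $E_Q\to\OO_C^\flat$, and hence a map $\calB_Q\to C$. Let $K_\tau\subset C$ be the fixed field of the stabilizer of $\tau$ in $G_K$. It is a finite extension of $K_t$, by the Ax--Sen--Tate theorem.

\begin{lemm}\label{spectrum}
If $Y\subset Y_Q$ is admissible, there is an idempotent $1_Y\in\calB_Q$ with support $Y$. An element of $1_Y\calB_Q$ is invertible if it does not vanish on $Y$, and its spectral radius is its sup norm on $Y$. The image of $1_Y\calB_Q$ is dense in $\CG(Y,C)$, and $\tau(\calB_Q)$ is dense in $K_\tau$.
\end{lemm}

\begin{proof}
Take a continuous $K$-algebra map from $\calB_Q$ to a complete algebraically closed field $C'\supset C$. On $\hatU$ it is some $\calK_t$, and it comes from a map $E_Q\to\OO_{C'}^\flat$ that sends the $Z_i$ to the roots of $Q_t$. It is therefore given by a point of $Y_Q$. Two points define the same seminorm exactly when they are conjugate, because an isometry over $K$ between closed subfields of $C$ extends to an element of $G_K$. The Berkovich spectrum of $\calB_Q$ is thus the profinite set $Y_Q/G_K$. The first two assertions follow from Shilov's idempotent theorem, the invertibility criterion and the spectral radius formula (\S7.4, \S1.2 and \S1.3 of \cite{Bkv90}).

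The closure of $\tau(\calB_Q)$ is a $K_t$-subalgebra of $K_\tau$, hence a field. An element of $G_K$ that fixes it also fixes $\tau$, so this field is $K_\tau$. Any $f\in\CG(Y,C)$ can therefore be approximated near each orbit by an element of $\calB_Q$, and we glue these approximations using idempotents.
\end{proof}

Taking $Q=1$, we find that $\CG(T,\OO_C)$ is the $p$-adic completion of $\tilU$.

\section{Surjectivity of $\calK_t$}

We use the theorem of Bhatt and Scholze in the following form.

\begin{prop}\label{bs}
Let $B$ be a flat, $\pi$-adically complete $\OO_K$-algebra such that $B/\pi$ is semiperfect and $\pi\in a^\sharp B^\times$ for some $a\in B^\flat$. In the separated completion of $B[1/p]$ for the spectral seminorm, the image of $B$ contains every element of norm $<1$.
\end{prop}

\begin{proof}
Let $e=[K:K_0]$, so that $p\in(a^\sharp)^eB^\times$. Every element of $B/p$ is of the form $\sum_{i<e}(b_ia^i)^\sharp$, so $W(B^\flat)\to B$ is surjective. Its kernel contains a distinguished element $p-[a]^eu$, and $B^\flat$ is $a$-adically complete. Hence $B$ is a quotient of a perfectoid ring. By Corollary 7.3 and Theorem 7.4 of \cite{BS22}, there is a universal map $B\to P$ to a perfectoid ring, and it is surjective.

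The Banach algebra $P[1/p]$ is uniform, and the image of $P$ contains its topologically nilpotent elements (\S2.1.3 of \cite{CS24} and Lemma 3.21 of \cite{BMS18}). By universality, $B[1/p]$ and $P[1/p]$ have the same points in complete algebraically closed fields. So $P[1/p]$ is the separated completion in question.
\end{proof}

Until the end of Proposition \ref{tilt}, we fix $t\in T\setminus\Tnr$.

\begin{lemm}\label{dense}
There is a topologically nilpotent $\varpi\in E$ with $\varpi(t)\neq0$, and the algebraic closure $\overline{F}_t$ of $F_t$ is dense in $C^\flat$.
\end{lemm}

\begin{proof}
The topologically nilpotent elements of $E$ form the kernel of $E\to(U/\pi)_{\mathrm{red}}$, and this last ring is integral over $k$. If they all vanished at $t$, we would have $E_t\subset\overline{k}$, and \eqref{image} would give $t\in\Tnr$.

By Lemma \ref{spectrum}, $\varpi^\sharp$ is invertible near $t$. Hence $\theta$ kills an element $p^N-[\varpi(t)]w$ with $w\in\bfA(E_t)$. Let $F$ be the closure of $\overline{F}_t$. The norm of this element to $W(\OO_F)$ is killed by $\theta$, and is a power of $p$ times a primitive element. By Th\'eor\`eme 2.4.1 of \cite{FF18}, a primitive element is a unit times a product of factors $p-[a]$ with $a\in\MM_F$. One of these factors is killed by $\theta$. The corresponding untilt of $F$ is a complete algebraically closed subfield of $C$ containing $K_0$. It is equal to $C$, and so $F=C^\flat$.
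\end{proof}

A \emph{chart} at $\tau\in Y_Q$ consists of an admissible neighbourhood $Y$ of $\tau$ and an open bounded subring $B\subset1_Y\calB_Q$ that contains the image of $\bfA(E_Q)$, with $B/\pi$ semiperfect. There are maps $E_Q\to B^\flat\to\OO_C^\flat$, and we write the second as $b\mapsto b(\tau)$. A chart can be shrunk, by replacing $B$ with $1_{Y'}B$ for a smaller neighbourhood $Y'$.

\begin{lemm}\label{fraction}
Let $(Y,B)$ be a chart at $\tau$ and let $f,g\in B^\flat$ satisfy $|f(\tau)|<|g(\tau)|$. After shrinking $Y$, there is a chart $B'\supset B$ and an element $b\in B'^\flat$ with $f=gb$, such that $B'$ is generated over $B$ by the $(b^{1/p^n})^\sharp$.
\end{lemm}

\begin{proof}
Shrink $Y$ so that $|f^\sharp|<|g^\sharp|$ on $Y$. By Lemma \ref{spectrum}, $g^\sharp$ is invertible and $f^\sharp/g^\sharp$ is topologically nilpotent. For $j\in\mathbf{Z}[1/p]$ with $j\geq0$, let $b_j=(f^j)^\sharp/(g^j)^\sharp$. As $b_j\in b_1^{\lfloor j\rfloor}(g^\sharp)^{-1}B$, the ring $B'=\sum_jBb_j$ is bounded. It is clear that $B'/\pi$ is semiperfect, and we take $b=(b_{1/p^n})_n$.
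\end{proof}

\begin{prop}\label{key}
There exist $Q$, a point $\tau\in Y_Q$ above $t$, and a chart $(Y,B)$ at $\tau$, such that:
\begin{enumerate}
\item the image of $B$ in $\CG(Y,C)$ contains $\CG(Y,\MM_C)$;
\item the image of $\tau(B)$ in $\OO_C/\pi=\OO_C^\flat/\pi^\flat$ is generated over $E_t$ by the $p$-power roots of finitely many $x_j\in\overline{F}_t\cap K_\tau^\flat$, each of which is integral over $E_t$ or satisfies $|x_j|<1$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $y(t)=\xi z$ as in Lemma \ref{simple}. Since $\theta(z)\neq0$, there are $c\geq1$ and $g_0\in\OO_C^\flat$ with $g_0^\sharp\theta(z)=\pi^{c-1}$, so that $[g_0]z\equiv[\pi^\flat]^{c-1}\bmod\xi$. Multiplying by $[\pi^\flat]\xi$, we obtain
\[ [g]\,y(t)=[\pi^\flat]^c\xi+\xi^2\sum_{i\geq0}[b_i]\pi^i,\qquad g,b_i\in\MM_{C^\flat}. \]
Let $N=2c+3$. By Lemma \ref{dense}, we can choose $a',g',b_i'\in\overline{F}_t\cap\MM_{C^\flat}$ arbitrarily close to $\pi^\flat,g,b_i$, for $i<N$. Consider
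\begin{equation}\label{rho}
\rho=[g']\,y-[a']^c(\pi-[a'])-(\pi-[a'])^2\sum_{i<N}[b_i']\pi^i=\sum_{i\geq0}[\rho_i]\pi^i,
\end{equation}
at first with $y=y(t)$. The ring operations are continuous in the coefficients. So if the approximations are close enough, then $a'\neq0$, $|\pi-a'^\sharp|<|a'|^{c+1}$, and $|\rho_i|<|a'|^N$ for $i<N$. Note that $\rho_i\in\overline{F}_t$.

Choose $s\in E$ with $s(t)\neq0$ such that the products of $s(t)$ with $a',g',b_i'$ are integral over $E_t$. Choose a monic $Q$ such that these products are roots of $Q_t$, and choose $\tau$ above $t$. We start from the chart given by the image of $\bfA(E_Q)$, and apply Lemma \ref{fraction} to suitable pairs $(Z_j,s)$. This gives a chart in which $a',g',b_i'$ are the values at $\tau$ of elements of $B^\flat$, which we denote by the same letters. Formula \eqref{rho} now defines an element $\rho\in\bfA(B^\flat)$. Applying Lemma \ref{fraction} again, we can assume that $\rho_i\in a'^NB^\flat$ for $i<N$. Property (2) holds by construction.

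Let $\alpha=a'^\sharp\in B$ and $\eta=\pi-\alpha$. Shrink $Y$ so that $0<|\alpha|<1$ and $|\eta|<|\alpha|^{c+1}$ on $Y$. We have $\theta(y)=0$ and $\theta(\rho)\in(\alpha^N,\pi^N)\subset(\alpha^{2c+2},\eta^2)$. Hence \eqref{rho} gives
\[ \alpha^c\eta=\alpha^{2c+2}r_1+\eta^2r_2\qquad\text{with } r_1,r_2\in B. \]
The element $w=\eta/\alpha^{c+1}$ of $1_Y\calB_Q$ is topologically nilpotent, and satisfies $w=\alpha(r_1+r_2w^2)$. The ring $B[w]$ is therefore bounded and contained in $B+\alpha B[w]$, hence in $B+\alpha^nB[w]$ for all $n$. Since $B$ is open and $\alpha$ is topologically nilpotent, we get $w\in B$. Thus $\pi=\alpha(1+\alpha^cw)\in\alpha B^\times$, and (1) follows from Proposition \ref{bs} and Lemma \ref{spectrum}.
\end{proof}

\begin{coro}\label{onto}
If $X\subset T\setminus\Tnr$ is admissible, then $\hatU[1/p]\to\CG(X,C)$ is surjective.
\end{coro}

\begin{proof}
Using idempotents, it is enough to treat one admissible neighbourhood $X$ of each $t\notin\Tnr$. We take the image of the set $Y$ of Proposition \ref{key}. Its preimage in $Y_Q$ is the union of the translates of $Y$ under $\Sigma_m$. On this union, the pullback of any $f\in\CG(X,C)$ comes from $\calB_Q$, and hence from some $w\in\bfA(E^\dagger)[1/p]$. Averaging, we can assume that $w$ is fixed by $\Sigma_m$. The coefficients of $w$ are then $p$-power roots of symmetric polynomials, so their images in $E_Q$ come from $E$. Hence $f$ comes from $\bfA(E)[1/p]$.
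\end{proof}

\begin{prop}\label{tilt}
The field $F_t$ is complete, $\MM_{F_t}\subset E_t$, and $K_t^\flat/F_t$ is finite.
\end{prop}

\begin{proof}
We use the notation of Proposition \ref{key}. The field $K_\tau$ is perfectoid by Corollary \ref{perfd}. Let $\OO$ be the ring of integers of $K_\tau^\flat$, let $\MM$ be its maximal ideal, and let $\Lambda=E_t[x_1,x_2,\dots]\subset\OO$. By Proposition \ref{key} and Lemma \ref{spectrum}, every element of $\MM$ lies within $|\pi|$ of $\Lambda^{1/p^\infty}$.

The fraction field $\Lambda\otimes_{E_t}F_t$ of $\Lambda$ is perfect, and $\Lambda^{1/p}$ is finite over $\Lambda$. So $\Delta\Lambda^{1/p}\subset\Lambda$ for some nonzero $\Delta\in E_t$. Taking $p$-power roots and composing these inclusions, we get $\Delta^{2/p^n}\Lambda^{1/p^\infty}\subset\Lambda^{1/p^n}$ for all $n$.

Let $\gamma=(\varpi(t)\Delta^2)^{1/p^n}$, with $\varpi$ as in Lemma \ref{dense} and $n$ so large that $|\gamma|^2\geq|\pi|$. Then $\gamma\OO\subset\Lambda^{1/p^n}+\gamma^2\OO$. As each $x_j$ is integral over $E_t$ or topologically nilpotent, there is a finitely generated $E_t$-module $M\subset\OO$ such that $\gamma\OO\subset M+\gamma^2\OO$. The element $\gamma$ lifts to a topologically nilpotent element of the complete ring $E$, so every series $\sum\gamma^ie_i$ with $e_i\in E_t$ has its sum in $E_t$. By successive approximation, $\gamma\OO\subset M$.

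The field $K_\tau^\flat=M[1/\gamma]$ is therefore finite over $E_t[1/\gamma]$. Hence $E_t[1/\gamma]$ is a field, equal to $F_t$. An $F_t$-linear retraction $K_\tau^\flat\to F_t$ sends $M$ into $\gamma^{-r}E_t$ for some $r$, so that $\gamma^{r+1}\OO_{F_t}\subset E_t$. Since $E_t$ is perfect, taking $p$-power roots gives $\MM_{F_t}\subset E_t$. The above property of series then shows that $F_t$ is complete.
\end{proof}

\begin{rema}
Compare with \S4 of \cite{Kiy26}, where the tilt of the full torsion field of a one-dimensional formal module over an unramified base is described by means of periods.
\end{rema}

\begin{proof}[Proof of (2) and (3) of Theorem B]
By Lemma \ref{reduce}, we can replace $H$ by $H'$. If $t\in\Tnr$, then $U_n$ is \'etale and maps onto $\OO_{K(t_n)}$, so $\calK_t$ is surjective. Assume now that $t\notin\Tnr$, so that $\delta(t)\leq c_K$.

Let $L=K_t$ and let $\xi_L$ generate the kernel of $\theta$ on $\bfA(\OO_L^\flat)$. It is a unit multiple of $\xi$, and its constant coefficient has absolute value $|\pi|$. By Lemma \ref{simple}, there is a $y\in J$ such that $y(t)=\xi_Lz$, with $z\in\bfA(\OO_L^\flat)$ and $v(\theta(z))\leq c_K$.

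Let $\sigma$ run through the finitely many $F_t$-embeddings $L^\flat\to C^\flat$. They are isometric, by Proposition \ref{tilt}. If $\theta(\sigma\xi_L)=0$, then $\theta\circ\sigma$ induces a continuous map $\OO_L\to\OO_C$. By \eqref{image}, this map is the identity on $\calK_t(\hatU)$, hence on $\OO_L$, and so $\sigma=\mathrm{id}$. Since $\sigma(\xi_L)\sigma(z)=y(t)$ is killed by $\theta$, we conclude that
\[ \theta(\sigma z)=0\qquad\text{if }\sigma\neq\mathrm{id}. \]
Any $x\in\MM_L$ is of the form $\theta(\tilde{x})$, where $\tilde{x}$ has coefficients in $\MM_{L^\flat}$. The trace $w=\sum_\sigma\sigma(\tilde{x}z)$ has coefficients in $\MM_{F_t}\subset E_t$, and $\theta(w)=x\,\theta(z)$. By \eqref{image}, the image of $\calK_t$ contains $\theta(z)\MM_L$. This proves (2).

Suppose that $K$ is unramified and that there is a $\sigma\neq\mathrm{id}$. We can write $\sigma(z)=\xi_Lz'$, so that $z=\sigma(\xi_L)z'$ and
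\[ \frac{1}{p-1}\geq v(\theta(z))\geq1+v(\theta(z')). \]
This forces $p=2$ and $z'$ to be a unit. In that case, $y(t)=\xi_L\sigma(\xi_L)z'$ has nonzero image in $W(\overline{k})$. If $H$ is connected, then $a(t)\equiv a(0)\bmod\MM_{C^\flat}$ for all $a\in E$. The image of $y(t)$ is then $y(0)\in W(k)$, which is zero because $y\in J$.

Hence $L^\flat=F_t$ if $p\neq2$ or if $H$ is connected. The image of $\calK_t$ then contains $\MM_L$, by \eqref{image} and Proposition \ref{tilt}. Finally, if $H$ is connected, $\calK_t(u)\equiv u(0)\bmod\MM_L$ for all $u\in\hatU$, so the image lies in $\OO_K+\MM_L$.
\end{proof}

\begin{rema}\label{sharp}
The constant $c_K$ cannot be lowered if $p$ is odd and $K$ is finite over $\Qp(\mu_p)$, or if $K=\mathbf{Q}_2$. To see this, let $K_1=K_0(\mu_p)$, so that $c_K=1+v(\DD_{K/K_1})$. Choose a principal unit $q\in K_1$ such that $K_1(q^{1/p})/K_1$ is unramified of degree $p$, with $q=5$ if $p=2$. Let $H$ be the extension of $\Qp/\Zp$ by $\mu_{p^\infty}$ with parameter $q$, and let $t=(q^{1/p^n})_n$. The polynomials $Z^{p^n}-q$ are irreducible over $K$, so $B_n=\OO_K[q^{1/p^n}]$ is a direct factor of $U_n$, and $B_m$ is free over $B_n$ for $m\geq n$.

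By Lemma \ref{conductor} and \eqref{length}, a fixed power of $p$ kills every $\OO_{K(t_m)}/B_m$. It follows that $\calK_t(\hatU)\cap K(t_n)=B_n$. The different of $K_1(t_n)/K_1$ divides $p^{n-1}$, and the valuation of that of $K(t_n)/K_1(t_n)$ tends to $0$ by Corollary \ref{perfd}. Hence $\liminf(n-D_n(t))\geq c_K$. By Lemma \ref{conductor}, every ideal of $\OO_{K_t}$ contained in $\calK_t(\hatU)$ consists of elements of valuation $\geq c_K$. For $p=2$, this also shows that connectedness is needed in (3).
\end{rema}

\section{Injectivity of $\calK$}

We first compare $U$ with $\tilU$ on an admissible subset of $T$.

\begin{prop}\label{bounded}
Suppose that $d\geq1$, and let $X\subset T$ be admissible and nonempty. There is a $c$ such that $p^c1_X\tilU\subset U$ if and only if $d=1$ and $X\cap\Tnr=\emptyset$.
\end{prop}

\begin{proof}
If $d=1$ and $X\cap\Tnr=\emptyset$, then $\delta$ is finite and continuous on $X$. By \eqref{length} and Lemma \ref{conductor}, any integer $c\geq\max_X\delta$ works.

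Conversely, take $t\in X$. For $n$ large, $p^c\OO_{K(t_n)}\subset U\cap U_n[1/p]=U_n$. Lemma \ref{conductor} gives $D_n(t)\geq nd-c$, so $t\notin\Tnr$. Moreover, if $x\in\OO_{K(t_n)}$, then $p^cx=u(t)$ with $u\in U_n$, so that $p^{n+c}\dd x=0$. Hence $D_n(t)\leq n+c$, and $d\leq1$.
\end{proof}

\begin{lemm}\label{support}
Suppose that $d\geq1$. If $u\in\hatU$ satisfies $1_Xu=0$ for every admissible $X\subset T\setminus\Tnr$, then $u=0$.
\end{lemm}

\begin{proof}
If not, we can assume that $u$ has a nonzero image $\overline{u}$ modulo $\pi$, which lies in some $U_m/\pi$. Let $h'<h$ be the rank of $\Tnr$, and take $n\geq m$. The ideal of $U_n$ of functions vanishing on $\Tnr$ kills $u$, and the quotient by this ideal is free of rank $p^{nh'}$. The ideal of $U_n/\pi$ generated by $\overline{u}$ therefore has dimension at most $p^{nh'}$ over $k$. Since $U_n$ is free over $U_m$, it also has dimension at least $p^{(n-m)h}$. This is impossible for $n$ large.
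\end{proof}

\begin{proof}[Proof of (1) of Theorem B]
If $d=0$, then $U=\tilU$ and $\calK$ is an isomorphism.

Let $d=1$ and $u\in\ker\calK$. Let $X\subset T\setminus\Tnr$ be admissible, with $c$ as in Proposition \ref{bounded}. For each $N$, write $u=u_N+p^Nu'$ with $u_N\in U$ and $u'\in\hatU$. Then $u_N\in p^N\tilU$, so $1_Xu_N\in p^{N-c}U$ and $1_Xu\in p^{N-c}\hatU$. Hence $1_Xu=0$, and $u=0$ by Lemma \ref{support}.

Conversely, suppose that $d\geq1$ and that $\calK$ is injective. Choose a nonempty admissible $X\subset T\setminus\Tnr$. By Corollary \ref{onto}, the map of Banach spaces $1_X\hatU[1/p]\to\CG(X,C)$ is bijective. By the open mapping theorem, there is a $c$ such that $p^c1_X\tilU\subset\hatU\cap U[1/p]=U$. Proposition \ref{bounded} gives $d=1$.
\end{proof}

\begin{coro}\label{bigfield}
Let $K'$ be the completion of an algebraic extension of $K$. The Katz map $\hatU\wotimes\OO_{K'}\to C^0(T,\OO_C)$ is injective if and only if either $d=0$, or $d=1$ and $K'$ is not perfectoid.
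\end{coro}

\begin{proof}
If $d=0$, the map is an isometry, and if $d\geq2$, it is not injective on $\hatU$. Let $d=1$.

If $K'$ is not perfectoid, there is a $c'$ such that $v(\DD_{L/K})\leq c'$ for all finite $L/K$ in $K'$, by \cite{CG96} and \S6.6 of \cite{GR03}. Then $v(\DD_{L(t_n)/L})\geq n-\delta(t)-c'$. For admissible $X\subset T\setminus\Tnr$, Proposition \ref{bounded} therefore holds over each $L$ with a constant independent of $L$. As above, an element $u$ of the kernel is killed by every such $1_X$. Lemma \ref{support} applies to the coordinates of $u$ in a topological basis of $\OO_{K'}$ over $\OO_K$, so $u=0$.

If $K'$ is perfectoid, Proposition \ref{bs} applies to $\hatU\wotimes\OO_{K'}$. The Katz map thus has closed image after inverting $p$. If it were injective, the open mapping theorem would give a $c$ with $p^c1_{p^nT}\in U_n$ for all $n$. This contradicts Lemma \ref{conductor} at $t=0$.
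\end{proof}

\begin{rema}
For $H=\mu_{p^\infty}$, compare with \cite{FdM78}. The use of the open mapping theorem to pass from surjectivity to non-injectivity is as in \S4.3 of \cite{Oph21}.
\end{rema}

\section{Galois measures}\label{measures}

It remains to prove Theorem A. We regard an element $f$ of $\Hom_{\OO_K}(\hatU,S)$ as a $K$-linear map $U[1/p]\to S[1/p]$ such that $f(U)\subset S$. Since $\CG(T,\OO_C)$ is the completion of $\tilU$, the map $\calK^*$ is injective, and its image is the set of $f$ such that $f(\tilU)\subset S$.

Translation by $\omega\in G[p]$ is the transpose of multiplication by the character of $T/pT$ attached to $\omega$, and the average of these characters is $1_{pT}$. Hence
\[ (\psi^nf)(\phi^nu)=f(1_{p^nT}u)\qquad\text{for }u\in U. \]
As $\phi$ is surjective, $f$ is $\psi$-integral if and only if $f(U^\psi)\subset S$, where $U^\psi=\sum_n1_{p^nT}U\subset\tilU$. Likewise, $\psi f=0$ if and only if $f$ kills $1_{pT}U$. This proves the first assertions of Theorem A.

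Write $e_j=1_{p^jT^\times}$. Every $u\in\tilU$ can be written, for $n$ large, as
\begin{equation}\label{shells}
u=u(0)1_{p^nT}+\sum_{j<n}e_ju,\qquad u(0)\in\OO_K.
\end{equation}
The map $\phi^j$ identifies $e_j\tilU$ with $e_0\tilU$, and $e_jU$ with $e_0U$.

\begin{lemm}\label{criterion}
The image of $\calK^*$ contains $p^cf$, for every $S$ and every $\psi$-integral $f$, if and only if $p^ce_0\tilU\subset e_0U$.
\end{lemm}

\begin{proof}
The first condition holds if $p^c\tilU\subset U^\psi$. The converse follows from the Hahn--Banach theorem, with $S=\OO_K$. By \eqref{shells} and the equality $e_0U^\psi=e_0U$, the inclusion $p^c\tilU\subset U^\psi$ is equivalent to $p^ce_0\tilU\subset e_0U$.
\end{proof}

\begin{proof}[Proof of (1), (2) and (3) of Theorem A]
We have $p^de_0\in U$ by Lemma \ref{conductor}. So (2) follows from Lemma \ref{criterion} and Proposition \ref{bounded} with $X=T^\times$.

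For (1), we can therefore assume that $d=1$, and we must decide whether $e_0U=e_0\tilU$. Since $e_0U_m$ is free over $e_0U_n$ for $m\geq n\geq1$, this holds if and only if every $e_0U_n$ is normal. Choose a coordinate $Z$ on $H$. Then $e_0U_n=\OO_K[\![Z]\!]/(P_n)$, where $P_n=[p^n](Z)/[p^{n-1}](Z)$. This ring is normal if and only if $P_n\notin(\pi,Z)^2$. We have $P_n(0)=p$ for all $n$, and $P_n\equiv p\bmod(\pi,Z)^2$ for $n\geq2$. So all these rings are normal exactly when $K$ is unramified.

For (3), apply Corollary \ref{onto} and the open mapping theorem to $X=T^\times$. There is a $c$ such that $p^ce_0\tilU\subset e_0\calK(\hatU)$. Using $\phi^j$, we get $p^ce_j\tilU\subset e_j\calK(\hatU)$ for all $j$. Let $f$ be $\psi$-integral and zero on $\ker\calK$. If $x\in e_j\tilU$, there is a $u\in\hatU$ such that $p^cx-e_ju\in(\ker\calK)[1/p]$, and so $p^cf(x)=f(e_ju)\in S$. By \eqref{shells}, we have $p^cf(\tilU)\subset S$.
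\end{proof}

\begin{thebibliography}{GHH25}

\bibitem[AB24]{AB24} K. Ardakov and L. Berger, \emph{Bounded functions on the character variety}, M\"unster J. Math. 17 (2024), 1--83.

\bibitem[Ber25a]{Ber25} L. Berger, \emph{Galois measures and the Katz map}, arXiv:2504.20558.

\bibitem[Ber25b]{Ber25b} L. Berger, \emph{Lubin--Tate generalizations of the $p$-adic Fourier transform}, Bull. Soc. Math. France 153 (2025), 559--573.

\bibitem[BSS26]{BSS26} L. Berger, J. Sprang and R. Steingart, \emph{Bounded functions on the character variety for quadratic extensions of $\Qp$}, arXiv:2611.21796.

\bibitem[Bkv90]{Bkv90} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, AMS, 1990.

\bibitem[BMS18]{BMS18} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018), 219--397.

\bibitem[BS22]{BS22} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022), 1135--1275.

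\bibitem[\v{C}S24]{CS24} K. \v{C}esnavi\v{c}ius and P. Scholze, \emph{Purity for flat cohomology}, Ann. of Math. 199 (2024), 51--180.

\bibitem[CG96]{CG96} J. Coates and R. Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. 124 (1996), 129--174.

\bibitem[Col26]{Colo26} U. Colovi\'c, \emph{On the ring of bounded functions on the character variety}, arXiv:2611.25162.

\bibitem[FF18]{FF18} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem[Fon82]{Fon82} J.-M. Fontaine, \emph{Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux}, Invent. Math. 65 (1982), 379--409.

\bibitem[Fon94]{Fon94} J.-M. Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, with an appendix by P. Colmez, Ast\'erisque 223 (1994), 59--111.

\bibitem[FdM78]{FdM78} J. Fresnel and B. de Mathan, \emph{Alg\`ebres $L^1$ $p$-adiques}, Bull. Soc. Math. France 106 (1978), 225--260.

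\bibitem[GR03]{GR03} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[GHH25]{GHH25} A. Graham, P. van Hoften and S. Howe, \emph{$p$-adic Fourier theory in families}, arXiv:2507.05374.

\bibitem[IMZ22]{IMZ22} A. Iovita, J. Morrow and A. Zaharescu, \emph{On $p$-adic uniformization of abelian varieties with good reduction}, Compos. Math. 158 (2022); arXiv:2107.09165.

\bibitem[Kat77]{Kat77} N. Katz, \emph{Formal groups and $p$-adic interpolation}, Ast\'erisque 41--42 (1977), 55--65.

\bibitem[Kiy26]{Kiy26} D. Kiyohara, \emph{Formal groups and $(\varphi,\Gamma)$-modules}, arXiv:2609.31608.

\bibitem[MR70]{MR70} B. Mazur and L. Roberts, \emph{Local Euler characteristics}, Invent. Math. 9 (1970), 201--234.

\bibitem[Oph21]{Oph21} A. Ophir, \emph{On the rigidity of invariant norms on the $p$-adic Schr\"odinger representation}, arXiv:2101.00342.

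\bibitem[Tat67]{Tat67} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\end{thebibliography}

\end{document}
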